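\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem*{notat}{Notation}
\newtheorem*{notata}{Notation and conventions}

\newcommand\bu{\underline{B}}
\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\eu{\underline{E}}
\newcommand\pu{\underline{P}}
\newcommand\su{\underline{S}}
\newcommand\hw{\underline{Hw}}
\newcommand\hwoo{\underline{Hw}_{\infty}}
\newcommand\hrt{\underline{Ht}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\yh{\hat{y}}
\DeclareMathOperator\kthe{K}
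\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\td{td}
\DeclareMathOperator\fib{fib}
\DeclareMathOperator\cofib{cofib}
\DeclareMathOperator\map{map}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Pro{Pro}
\DeclareMathOperator\THH{THH}
\DeclareMathOperator\Shv{Shv}
\DeclareMathOperator\QCoh{QCoh}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator*\colim{colim}

\begin{document}

\title{Theorem of the heart in negative K-theory\\ for dualizable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Sosnilo's theorem of the heart for weight structures to dualizable stable
$\infty$-categories, assuming neither a weight structure nor compact generation.
Let $\cu$ carry a non-degenerate t-structure for which products have amplitude $a$ and
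filtered colimits have amplitude $b$. We prove that $\cu$ and its classical truncation
have the same groups $\kthe_n$ for $n\le 1-a-b$, and that this bound is sharp for
$1$-connective extensions for all $a$ and $b$. We also compute the first relative
K-group. Bounded weight structures give examples with $a=b=0$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A weight structure, in the sense of Bondarko \cite{bws} and Pauksztello \cite{pauk},
describes the objects of a stable $\infty$-category $\cu_0$ as cell complexes built from
an additive category $\hw$, the heart. For a bounded weight structure Sosnilo \cite{sos}
constructed the weight complex functor $\cu_0\to Com^b(\hw)$ and proved that
$\kthe_n(\cu_0)\to\kthe_n(\hw)$ is an isomorphism for $n\le 0$. The case of a connective
ring spectrum is Theorem 9.53 of \cite{bgt}.

Under this hypothesis the best range is known. Waldhausen's connectivity estimate
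(\cite{wald}, \cite{lt}) gives an isomorphism for $n\le1$ and a surjection for $n=2$, and
Elmanto and Sosnilo \cite{es} express the remaining relative groups through topological
cyclic homology. The hypothesis itself has been relaxed in two ways. Levy and Sosnilo
\cite{ls}, building on \cite{levy}, study $c$-categories. These are small categories that
are bounded for an auxiliary weight structure on their ind-completion and can be resolved
by connective rings in finitely many steps. For functors that respect this structure the
resolution transports Waldhausen's estimate, with a shift by the number of steps. Levy,
Liang and Sosnilo \cite{lls} study dualizable additive categories, which may have no
compact objects but must have exact products, and identify them with almost modules over
connective rings. A theorem of the heart for dualizable categories in the opposite range
of degrees was proved by Efimov \cite{efheart}.

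We show that two numerical properties of a t-structure suffice for the theorem. Let $\cu$
be a dualizable stable $\infty$-category, so that its K-theory is defined by
\cite{efimov}. Suppose that it has a non-degenerate accessible t-structure such that
\begin{itemize}
\item products of objects of $\cu_{\ge0}$ lie in $\cu_{\ge -a}$;
\item filtered colimits of objects of $\cu_{\le0}$ lie in $\cu_{\le b}$.
\end{itemize}
The ind-completion of a category with a bounded weight structure satisfies this with
$a=b=0$. Sheaves on a compact manifold and quasi-coherent sheaves on many stacks satisfy
it with $a>0$. We define the classical truncation $\cu_{cl}$ as the category of modules
over the monad $\pi_0(\id_{\cu})$, and prove that
\[
\kthe_n(\cu)\longrightarrow\kthe_n(\cu_{cl})
\]
is an isomorphism for $n\le 1-a-b$ and a surjection for $n=2-a-b$
(Theorem \ref{heart}). If $b=0$, one may replace $\cu_{cl}$ by the derived category of the
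abelian heart whenever the realization functor has a left adjoint. This adjoint
generalizes the weight complex functor, and it always exists if $a=b=0$.

These statements follow from a relative one, Theorem \ref{main}. For an $r$-connective
extension $\cu\to\du$ the K-groups agree in degrees $\le r-d$, where $d\le a+b$ is an
invariant of $\du$ that we call its trace dimension. The first relative K-group is a
homotopy group of an explicit trace. The range $r-d$ is the best possible for every
single $\du$ (Corollary \ref{optimal}), and the value $d=a+b$ occurs for every pair
$(a,b)$ (Proposition \ref{sharp}). As an application, a derived stack of cohomological
dimension $c$, with affine diagonal and enough perfect complexes, has the K-groups of its
classical truncation in degrees $\le 1-c$.

Weight structures enter through the proof. A weight structure on pro-objects embeds $\cu$
into modules over a connective ring. The idea of such an embedding comes from \cite{ls},
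where ind-objects are used. For $a=b=0$ an embedding is also provided by \cite{lls}. Our
embedding gives only a rough estimate, valid for large $r$. We obtain the exact constant
from a bound on traces, and pass from large $r$ to $r=1$ by a suspension construction
modelled on the work of Land and Tamme \cite{lt}, \cite{ltpush}.

Sections \ref{s1} and \ref{s2} contain definitions and the results we quote. In
section \ref{s3} we construct the embedding and bound the trace dimension.
Section \ref{s4} treats suspensions. The main theorems are proved in section \ref{s5}, and
section \ref{s6} is devoted to stacks and sheaves.

\section{Reminder on dualizable categories and t-structures}\label{s1}

\begin{notata}
Categories are $\infty$-categories, rings are $\mathbb{E}_1$-ring spectra, and the grading
is homological.
\begin{itemize}
\item We write $\map$ for mapping spectra and $\Hom=\pi_0\map$. A spectrum is
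$m$-connective if its homotopy groups vanish in degrees $<m$.
\item A functor of presentable stable categories is \emph{continuous} if it preserves
colimits, and \emph{strongly continuous} if its right adjoint does so too. We denote by
$\End(\cu)$ the category of continuous endofunctors of $\cu$.
\item The category $\End(\Mod(A))$ is identified with the category of $A$-bimodules by
evaluation at $A$.
\item For a weight structure, $\Hom$ vanishes from weights $\le 0$ to weights $\ge1$, as
in \cite{sos}.
\end{itemize}
\end{notata}

\subsection{Dualizable categories}

A presentable stable category is \emph{dualizable} if it is a retract, through continuous
functors, of a compactly generated one. We use the following facts; see \cite{efimov} and
Appendix D.7 of \cite{sag}.

\begin{pr}\label{dual}
Let $\cu$ be dualizable.

1. For every uncountable regular $\kappa$ the category $\cu$ is $\kappa$-compactly
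generated, and the colimit functor $\Ind(\cu^\kappa)\to\cu$ has a fully faithful left
adjoint $\yh$.

2. A presentable stable category is dualizable if and only if products distribute over
filtered colimits in it. In particular it is dualizable if it has a conservative functor
to $\cu$ that preserves limits and colimits.

3. There is a continuous functor $\tr=\tr_{\cu}:\End(\cu)\to\Sp$. For continuous functors
$U$, $V$ in opposite directions between dualizable categories one has
$\tr(UV)\simeq\tr(VU)$. For $\cu=\Mod(A)$ one has $\tr(M)=\THH(A;M)$.
\end{pr}

\subsection{Categories of type $(a,b)$}

\begin{defi}\label{type}
Let $a,b\ge0$ be integers. A \emph{category of type $(a,b)$} is a dualizable category
$\cu$ with an accessible t-structure such that

(i) $\bigcap_n\cu_{\ge n}=0=\bigcap_n\cu_{\le n}$;

(ii) products of objects of $\cu_{\ge0}$ belong to $\cu_{\ge-a}$;

(iii) filtered colimits of objects of $\cu_{\le0}$ belong to $\cu_{\le b}$.

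A functor $M\in\End(\cu)$ is \emph{$r$-connective} if $M(\cu_{\ge0})\subset\cu_{\ge r}$.
The \emph{trace dimension} $\td(\cu)$ is the infimum of the integers $d$ such that $\tr(M)$
is $(-d)$-connective for every $0$-connective $M$.
\end{defi}

By (i) and (iii) we have $\colim_n\tau_{\le -n}x=0$ for every $x$. Hence the bounded below
objects generate $\cu$ under colimits. Condition (ii) holds if $\cu$ has a weight
structure with $\cu_{\ge0}\subset\cu_{w\ge0}\subset\cu_{\ge-a}$, because $\cu_{w\ge0}$ is
closed under products.

\begin{lem}\label{inherit}
Let $\cu$ be of type $(a,b)$ and let $\du$ be presentable and stable. Let $U:\du\to\cu$ be
a conservative functor that preserves limits and colimits, with left adjoint $V$. If $UV$
is $0$-connective, then $\du$ has a unique t-structure for which $U$ is t-exact. It is of
type $(a,b)$, and $\td(\du)\le\td(\cu)$.
\end{lem}
\begin{proof}
Take the accessible t-structure generated by $V(\cu_{\ge0})$ (Proposition 1.4.4.11 of
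\cite{ha}). The functor $U$ is left t-exact by adjunction, and right t-exact because $UV$
is $0$-connective. As $U$ is conservative, it detects both halves of the t-structure. This
gives uniqueness and (i)--(iii). Dualizability follows from Proposition \ref{dual}(2).

The identity of $\du$ is the realization of the bar construction $(VU)^{\bullet+1}$. So
$\tr_{\du}(M)$ is a colimit of the spectra
$\tr_{\du}(M(VU)^{n+1})\simeq\tr_{\cu}(UMV(UV)^n)$. If $M$ is $0$-connective, then so is
$UMV(UV)^n$, and the inequality follows.
\end{proof}

The condition on $UV$ is automatic if $U$ is t-exact for some t-structure on $\du$, since
$V$ is then right t-exact.

\subsection{Connective extensions}

\begin{defi}
Let $\cu$ be of type $(a,b)$ and $r\ge1$. An \emph{$r$-connective extension} is a strongly
continuous functor $F:\cu\to\du$ whose right adjoint $G$ is conservative and for which
\[
I_F=\fib(\id_{\cu}\to GF)
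\]
is $r$-connective. We also put $L_F=\fib(FG\to\id_{\du})$.
\end{defi}

We always give $\du$ the t-structure of Lemma \ref{inherit}. The triangle identity gives
$GL_F\simeq\Sigma I_FG$, so $L_F$ is $(r+1)$-connective.

\begin{exa}\label{weighted}
Let $\cu_0$ be a small stable category with a bounded weight structure, and let $\hwoo$ be
its $\infty$-categorical heart. By \cite{sos}, $\Ind(\cu_0)$ is the category of additive
presheaves of spectra on $\hwoo$. The pointwise t-structure is of type $(0,0)$. The
ind-completion of the weight complex functor is left adjoint to the restriction along
$\hwoo\to\hw$. It is a $1$-connective extension, because $I_F$ is given by the bimodule
$\tau_{\ge1}\map(-,-)$ on $\hwoo$.
\end{exa}

\begin{exa}\label{free}
Let $\du$ be of type $(a,b)$ and let $N\in\End(\du)$ be $r$-connective, $r\ge1$. Denote by
$\du\langle N\rangle$ the category of pairs $(x,\alpha:Nx\to x)$, that is, of modules over
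the tensor algebra of $N$. The forgetful functor to $\du$ has the left adjoint
$V_N(x)=\bigoplus_{n\ge0}N^nx$ and satisfies the assumptions of Lemma \ref{inherit}. The
functor $x\mapsto(x,0)$ has the left adjoint
\[
F_N:\du\langle N\rangle\to\du,\qquad (x,\alpha)\mapsto\cofib(\alpha).
\]
The fiber of $x\to\cofib(\alpha)$ is $Nx$, so $F_N$ is an $r$-connective extension. We
have $L_{F_N}\simeq\Sigma N$ and $F_NV_N\simeq\id$.
\end{exa}

\section{Reminder on K-theory}\label{s2}

\begin{theo}[\cite{efimov}]\label{efim}
1. Nonconnective K-theory extends to a functor $\kthe$ on dualizable categories and
strongly continuous functors, with $\kthe(\Ind(\cu_0))\simeq\kthe(\cu_0)$. If
$\cu'\to\cu$ is fully faithful and strongly continuous, then
$\kthe(\cu')\to\kthe(\cu)\to\kthe(\cu/\cu')$ is a fiber sequence.

2. For a finite CW complex $Y$ there is an equivalence
$\kthe(\Shv(Y;\cu))\simeq\kthe(\cu)^Y$, natural in $\cu$.
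\end{theo}

We identify $\cu/\cu'$ with the kernel of the right adjoint of $\cu'\to\cu$.

\begin{notat}
For a strongly continuous $F:\cu\to\du$ we write $\kthe(F)$ for the fiber of
$\kthe(\cu)\to\kthe(\du)$. For a ring $A'$ that has $A$ as a retract,
$\widetilde{\kthe}(A')$ is the complement of $\kthe(A)$ in $\kthe(A')$.
\end{notat}

\begin{theo}\label{classical}
Let $A$ be a connective ring and $m\ge1$.

1. If a ring map $A\to A'$ has $m$-connective fiber, then $\kthe(A)\to\kthe(A')$ has
$(m+1)$-connective fiber.

2. If $M$ is an $m$-connective bimodule, then the trivial square-zero extension satisfies
$\pi_n\widetilde{\kthe}(A\oplus M)\cong\pi_{n-1}\THH(A;M)$ for $n\le 2m$.
\end{theo}

The first assertion is Waldhausen's estimate; see Lemma 2.4 of \cite{lt}. The second is
the Dundas--McCarthy theorem
\[
\colim_k\Omega^k\widetilde{\kthe}(A\oplus\Sigma^kM)\simeq\Sigma\THH(A;M)
\]
(\cite{dm}; for ring spectra see \cite{dgm} and \cite{raskin}) together with a stable
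range. To get the range, write $A\oplus M=A\times_{A\oplus\Sigma M}A$. The map
$A\otimes_{A\oplus M}A\to A\oplus\Sigma M$ has the $(2m+2)$-connective fiber
$\Sigma M\otimes_{A\oplus M}\Sigma M$. By Theorem A of \cite{lt} the fiber of
$\widetilde{\kthe}(A\oplus M)\to\Omega\widetilde{\kthe}(A\oplus\Sigma M)$ is then
$(2m+2)$-connective. The later transition maps are even more connected.

The next lemma moves relative K-theory into a module category.

\begin{lem}\label{excision}
Let $j:\cu\to\Mod(A)$ be fully faithful with a continuous right adjoint $j^R$. Let
$F:\cu\to\du$ be strongly continuous with a conservative right adjoint $G$, and put
$I=\fib(\id\to GF)$. Then the pullback $\du'=\Mod(A)\times_{\cu}\du$ of $j^R$ and $G$ is
$\Mod(A')$ for a ring map $A\to A'$ with fiber $jIj^R(A)$. Moreover,
\[
\kthe(F)\simeq\fib(\kthe(A)\to\kthe(A')).
\]
\end{lem}
\begin{proof}
The projection $G':\du'\to\Mod(A)$ is conservative and preserves limits and colimits. So
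it is the restriction along a ring map $A\to A'$. For a module $N$ let $N'$ be the pushout
of $N\leftarrow jj^RN\to jGFj^RN$. Then $j^RN'\simeq GFj^RN$, so $(N',Fj^RN)$ is an object
of $\du'$. A map from it to $(N_1,y)$ consists of a map $N\to N_1$, a map $Fj^RN\to y$, and
a homotopy between the two resulting maps $j^RN\to Gy$. The last two data form a
contractible choice. Thus $N\mapsto(N',Fj^RN)$ is left adjoint to $G'$, and the fiber of
the unit is $jIj^RN$.

The projection $p:\du'\to\du$ is continuous and has the fully faithful left adjoint
$y\mapsto(jGy,y)$. The functor $G'$ identifies $\ker p$ with $\ker j^R$. Passing to left
adjoints we get $\Mod(A)/\cu\simeq\du'/\du$, and Theorem \ref{efim}(1) finishes the proof.
\end{proof}

\section{Embedding into modules over a connective ring}\label{s3}

In this section $\cu$ is of type $(a,b)$, and $e=2a+b+1$.

Choose an uncountable regular $\kappa$ such that the truncation functors preserve
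$\kappa$-filtered colimits and $\kappa$-compact objects. Let $\bu$ be the category of
bounded below $\kappa$-compact objects. The t-structure restricts to $\cu^\kappa$ and to
$\bu$, and induces t-structures on their categories of ind- and pro-objects. Every object
of $\cu_{\ge n}$ is a $\kappa$-filtered colimit of objects of $\bu_{\ge n}$.

By (iii) the colimit functor sends $\Ind(\cu^\kappa)_{\le-b-1}$ to $\cu_{\le-1}$. By
adjunction,
\begin{equation}\label{yhat}
\yh(\cu_{\ge0})\subset\Ind(\bu_{\ge-b}).
\end{equation}
So $\yh$ takes values in $\Ind(\bu)$. Its right adjoint is the colimit functor
$k:\Ind(\bu)\to\cu$, whose right adjoint is the restricted Yoneda functor $h$. Since $\yh$
is fully faithful, $k\yh\simeq\id\simeq kh$. We denote by $\lim:\Pro(\bu)\to\cu$ the
limit-preserving extension of the inclusion of $\bu$.

\begin{lem}\label{proweight}
The category $\Pro(\bu)$ has a weight structure $(W_{\le0},W_{\ge0})$ with
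$\bu_{\ge0}\subset W_{\ge0}\subset\Pro(\bu_{\ge0})$ and
$\lim(W_{\ge0})\subset\cu_{\ge-2a-1}$. Its heart is closed under products.
\end{lem}
\begin{proof}
We dualize the construction of \cite{pauk2}. Let $W_{\le-1}$ consist of the objects $p$
with $\Hom(p,\bu_{\ge0})=0$, and let $W_{\ge0}$ be its right orthogonal. Call an object
\emph{cellular} if it is the limit of a tower $\cdots\to q_1\to q_0=0$ in which every
fiber is a product of objects of $\bu_{\ge0}$. For $p\in W_{\le-1}$ the tower
$\map(p,q_n)$ has $1$-connective fibers, so its limit is $1$-connective. Thus cellular
objects lie in $W_{\ge0}$.

For any $p$ put $p_0=p$ and $p_{n+1}=\fib(p_n\to\prod y)$, where the product runs over all
homotopy classes of maps $p_n\to y$ with $y\in\bu_{\ge0}$. Objects of $\bu$ are cocompact
in $\Pro(\bu)$, so the limit $p_\infty$ of this tower lies in $W_{\le-1}$. The cofiber of
$p_\infty\to p$ is cellular. This gives weight decompositions. It also shows that every
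object of $W_{\ge0}$ is a retract of a cellular one.

The class $\Pro(\bu_{\ge0})$ is closed under products, extensions, cofiltered limits and
retracts, so it contains $W_{\ge0}$. For a cellular $q$ the objects $x_n=\lim(q_n)$ lie in
$\cu_{\ge-a}$ by (ii). Using (ii) again, $\lim(q)=\fib(\prod x_n\to\prod x_n)$ lies in
$\cu_{\ge-2a-1}$. Finally, $W_{\ge0}$ is closed under products as a right orthogonal, and
$W_{\le0}$ is so by cocompactness.
\end{proof}

\begin{pr}\label{embed}
There are a connective ring $A$ and a fully faithful strongly continuous functor
$j:\cu\to\Mod(A)$ such that $j(\cu_{\ge0})\subset\Mod(A)_{\ge-b}$ and
$j^R(A)\in\cu_{\ge-2a-1}$.
\end{pr}
\begin{proof}
Each $y\in\bu$ lies in some $W_{\ge m}$. Successive weight decompositions give a sequence
$0=y_{m-1}\to y_m\to y_{m+1}\to\cdots$ over $y$ such that $y_n/y_{n-1}$ is of weight $n$
and $y/y_n\in W_{\ge n+1}$. Let $P$ be the product of all the objects
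$\Sigma^{-n}(y_n/y_{n-1})$, as $y$ and $n$ vary. It lies in the heart, so $A=\map(P,P)$ is
connective. All the $y_n$ belong to the thick subcategory generated by $P$.

Let $\pu\subset\Pro(\bu)$ be the thick subcategory generated by $\bu$ and $P$. We identify
$\Mod(A)$ with the localizing subcategory of $\Ind(\pu)$ generated by $P$. The
colocalization $\gamma$ onto it is continuous. Let $\iota:\Ind(\bu)\to\Ind(\pu)$ be the
inclusion. The functor $\iota\yh$ is fully faithful and has the continuous right adjoint
$X=k\iota^R$. For $q\in\pu$ we have $\iota^Rq=h(\lim q)$, whence $X(q)=\lim q$.

We claim that $X$ vanishes on $\ker\gamma$. For $y\in\bu$ the spectrum $\map(P,y/y_n)$ is
$(n+1)$-connective. Therefore $\gamma y=\colim y_n$ and $y/\gamma y=\colim y/y_n$, with
colimits taken in $\Ind(\pu)$. Since $X(y/y_n)\in\cu_{\ge n-2a}$, condition (i) gives
$X(y/\gamma y)=0$. The continuous functor $N\mapsto X(N/\gamma N)$ thus vanishes on $\bu$.
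It also vanishes on $P$, so it is zero, and the claim follows.

By adjunction the image of $\iota\yh$ is left orthogonal to $\ker\gamma$, and so lies in
$\Mod(A)$. This defines $j$, and $j^R(A)=\lim P\in\cu_{\ge-2a-1}$. For $c\in\cu_{\ge0}$,
\eqref{yhat} shows that the underlying spectrum of $jc$ is a filtered colimit of spectra
$\map(P,y)$ with $y\in\bu_{\ge-b}$. These are $(-b)$-connective.
\end{proof}

\begin{coro}\label{rough}
Let $r>e$.

1. For an $r$-connective extension $F:\cu\to\du$ the spectrum $\kthe(F)$ is
$(r+1-e)$-connective.

2. For an $r$-connective $N\in\End(\cu)$ we have $\pi_n\kthe(F_N)\cong\pi_n\tr(\Sigma N)$
for $n\le2(r-e)$.
\end{coro}
\begin{proof}
1. The spectrum $jI_Fj^R(A)$ is $(r-e)$-connective. Apply Lemma \ref{excision} and
Theorem \ref{classical}(1).

2. The bimodule $M=jNj^R$ is $(r-e)$-connective, and
$\THH(A;M)\simeq\tr(Nj^Rj)\simeq\tr(N)$. A map $Nj^RY\to j^RY$ is the same as a map
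$jNj^RY\to Y$. Hence $\Mod(A)\times_{\cu}\cu\langle N\rangle$ is the category of modules
over the tensor algebra $T_A(M)$. Lemma \ref{excision}, applied to $V_N$, gives
\[
\kthe(F_N)\simeq\Sigma\kthe(V_N)\simeq\widetilde{\kthe}(T_A(M)).
\]
The map $T_A(M)\to A\oplus M$ has $2(r-e)$-connective fiber, so the two parts of
Theorem \ref{classical} give the result.
\end{proof}

The embedding already shows that $\td(\cu)\le e$. The excess over $a+b$ comes from derived
limits of towers. We remove it by passing to Brown--Comenetz double duals. Write $E^*$ for
the Brown--Comenetz dual of a spectrum $E$, so that $\pi_i(E^*)=(\pi_{-i}E)^\vee$, where
$(-)^\vee=\Hom(-,\q/\z)$.

\begin{pr}\label{tracebound}
We have $\td(\cu)\le a+b$.
\end{pr}
\begin{proof}
Keep the notation of the proof of Proposition \ref{embed}, and view $\Ind(\bu)$ as the
category of exact presheaves of spectra. For a pro-object $q=(q_\beta)$ put
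\[
\Lambda(q)(x)=\lim_\beta\,\map(x,q_\beta)^{**}=\Big(\colim_\beta\map(x,q_\beta)^*\Big)^*.
\]
This is an exact functor $\pu\to\Ind(\bu)$. We extend it continuously to $\Ind(\pu)$.

\emph{Step 1. The object $\Lambda(P)$ lies in $\Ind(\bu_{\ge-a})$.} Objects of $\bu$ are
bounded below, so $\bigcap_n\Ind(\bu)_{\le n}=0$. It is therefore enough to show that the
homotopy objects $\pi_i\Lambda(P)$ for the t-structure vanish for $i<-a$. Homotopy objects
in $\Ind(\bu)$ commute with filtered colimits. So it suffices to show that every map
$\xi:\Sigma^ix\to\Lambda(P)$ with $x\in\bu_{\ge0}$ is zero on $\pi_i$.

Consider the map $x\to\prod\Sigma^{-i}y$ in $\cu$, where the product runs over all homotopy
classes $x\to\Sigma^{-i}y$ with $y\in\bu_{\ge0}$. By (ii) the product lies in $\cu_{\ge1}$.
Since $x$ is $\kappa$-compact, the map factors through some $z\in\bu_{\ge1}$. Put
$x'=\fib(x\to z)$. Then $\pi_0x'\to\pi_0x$ is an epimorphism, and $x'\to x$ induces zero
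on $\Hom(\Sigma^i-,y)$ for all $y\in\bu_{\ge0}$ at once. By Lemma \ref{proweight} we may
write $P=(P_\beta)$ with $P_\beta\in\bu_{\ge0}$, and then
\[
\Hom(\Sigma^ix,\Lambda(P))=\Big(\colim_\beta\Hom(\Sigma^ix,P_\beta)^\vee\Big)^\vee
\]
naturally in $x$. Thus $\xi$ vanishes on $\Sigma^ix'$, and so $\pi_i(\xi)=0$.

\emph{Step 2. For $H\in\End(\Ind(\bu))$ the map $\tr(H)\to\tr(H\Lambda\iota)$ is injective
on homotopy groups.} Identify $\End(\Ind(\bu))$ with the category of biexact functors
$N:\bu^{op}\times\bu\to\Sp$. Then $\Lambda\iota$ is the pointwise double dual of the
identity, and the map in question is induced by $\id\to\id^{**}$. The functor
$N\mapsto\tr(HN)$ is continuous, so it is the tensor product with a biexact functor $Z$ of
the opposite variance. Hence $\tr(HN)^*\simeq\map(N,Z^*)$. Every map from $N$ to a shift
of $Z^*$ extends over $N^{**}$, because $Z^*\to Z^{***}$ has a retraction. So
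$\tr(HN^{**})^*\to\tr(HN)^*$ is surjective on homotopy groups. The claim follows since
$\q/\z$ is an injective cogenerator.

\emph{Step 3.} Let $M\in\End(\cu)$ be $0$-connective and put $H=\yh Mk$. Then
$\tr(M)\simeq\tr(H)$. Let $\Theta:\Mod(A)\to\cu$ be the restriction of $k\Lambda$. By
Proposition \ref{dual}(3),
\[
\tr(H\Lambda\iota)\simeq\tr(Mk\Lambda\iota\yh)=\tr(M\Theta j)\simeq\THH(A;jM\Theta(A)).
\]
Step 1 gives $\Theta(A)\in\cu_{\ge-a}$. So the bimodule is $(-a-b)$-connective, and so is
its $\THH$, as $A$ is connective. By Step 2 the same holds for $\tr(M)$.
\end{proof}

\section{Suspension of an extension}\label{s4}

Let $F:\cu\to\du$ be an $r$-connective extension with right adjoint $G$. Denote by $\eu$
the category of triples $(x,y,\alpha:Gx\to Gy)$ with $x,y\in\du$. Let
$\su=\du\times_{\cu}\du$ be the full subcategory on which $\alpha$ is invertible. Limits
and colimits in both are computed componentwise, so both are dualizable. The diagonal
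$\Delta:\du\to\su$ is conservative and preserves limits and colimits.

\begin{defi}
The \emph{suspension} $\sigma F:\su\to\du$ of $F$ is the left adjoint of $\Delta$.
\end{defi}

For a ring map $A\to B$ this is the fold map $B\sqcup_AB\to B$. The two statements below
are versions for dualizable categories of ideas from \cite{lt} and \cite{ltpush}.

\begin{pr}\label{susp}
1. The category $\su$ is of the same type as $\cu$, and $\td(\su)\le\td(\cu)$. The functor
$\sigma F$ is an $(r+1)$-connective extension, and $L_{\sigma F}\simeq\Sigma L_F$.

2. There are a $2r$-connective extension $F':\cu\to\cu'$ and a fiber sequence
\[
\kthe(F')\to\kthe(F)\to\Omega\kthe(\sigma F).
\]
\end{pr}
\begin{proof}
1. Since $G$ is t-exact, $\su$ has a componentwise t-structure. The projection
$p:\su\to\du$ to the component $y$ is t-exact and conservative, so Lemma \ref{inherit}
applies to it. A map $(x,y,\alpha)\to\Delta z$ is a pair of maps $x\to z$, $y\to z$ with a
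homotopy between their restrictions to $FGx$. Here $FGx\to y$ is adjoint to $\alpha$. Thus
\[
\sigma F(x,y,\alpha)=x\sqcup_{FGx}y.
\]
The functor $p$ sends the unit to $y\to x\sqcup_{FGx}y$, which has the fiber $L_Fx$. So
$I_{\sigma F}$ is $(r+1)$-connective. The counit is the fold map $z\sqcup_{FGz}z\to z$. Its
fiber is $\cofib(FGz\to z)=\Sigma L_Fz$.

2. The functor $\Phi:\eu\to\cu$, $(x,y,\alpha)\mapsto\fib(\alpha)$, preserves limits and
colimits, and its kernel is $\su$. We first compute its left adjoint $i$. Put $T=GF$ and
$Z=\cofib(\id\to T)=\Sigma I_F$, and set
\[
i(c)=(Fc,\ FZc,\ Tc\to Zc\to TZc).
\]
The spectrum of maps from $i(c)$ to $(x,y,\alpha)$ is
\[
\map(c,Gx)\times_{\map(Tc,Gy)}\map(Zc,Gy)\simeq\fib\big(\map(c,Gx)\to\map(c,Gy)\big),
\]
as required. The unit is the map $\fib(Tc\to Zc)\to\fib(Tc\to TZc)$. Its cofiber is
$\fib(Zc\to TZc)=\Sigma I_F^2c$, so its fiber is $I_F^2c$.

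Let $\cu'\subset\eu$ be the localizing subcategory generated by $i(\cu)$. Its right
orthogonal is $\su$, which is closed under colimits. Hence $\cu'\to\eu$ is strongly
continuous with quotient $\su$. The restriction of $\Phi$ to $\cu'$ is conservative, since
$\cu'\cap\su=0$. So $i$ gives a $2r$-connective extension $F':\cu\to\cu'$.

Now perform the same construction for $\id_{\du}$. It gives the arrow category $\eu_0$ of
$\du$, the embedding $i_0(x)=(x\to0)$, its right adjoint $\Phi_0=\fib$, and the quotient
$\du$. The functor $\rho:\eu_0\to\eu$ that sends $f:x\to y$ to $(x,y,Gf)$ preserves limits
and colimits. Let $\lambda$ be its left adjoint. From $\Phi\rho\simeq G\Phi_0$ we get
$\lambda i\simeq i_0F$. So $\lambda$ restricts to a strongly continuous functor
$F'':\cu'\to\du$ with $F''F'\simeq F$. On the quotients it induces $\sigma F$, because
$\rho$ restricts to $\Delta$.

The functor $\lambda$ is an equivalence on K-theory. Indeed, on both $\eu$ and $\eu_0$ the
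projection to $y$ is continuous and has a fully faithful left adjoint. The functor $\rho$
commutes with these projections and identifies their kernels, so Theorem \ref{efim}(1)
applies. It follows that $\kthe(F'')\simeq\Omega\kthe(\sigma F)$. The required sequence is
that of the composition $F''F'$.
\end{proof}

\begin{lem}\label{split}
Suppose there is a conservative functor $U:\cu\to\du$ with a left adjoint $V$ and with
$UG\simeq\id$. Then there is an equivalence $\su\simeq\du\langle L_F\rangle$ that
identifies $\sigma F$ with $F_{L_F}$. Consequently, for an arbitrary $F$ the double
suspension $\sigma\sigma F$ is $F_N$ with $N=L_{\sigma F}$.
\end{lem}
\begin{proof}
Passing to left adjoints gives $FV\simeq\id$. The counit $VU\to\id$ then yields a map
$s:\id\simeq FVUG\to FG$. For $\alpha:Gx\to Gy$, the composite of $s$ with the adjoint
$FGx\to y$ of $\alpha$ is $U\alpha$. One sees this by transposing along $F\dashv G$ and
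then along $V\dashv U$. In particular $s$ is a section of the counit, and
$FG\simeq\id\oplus L_F$.

So an object of $\eu$ is a pair $x,y$ with maps $\alpha_0:x\to y$ and
$\alpha_1:L_Fx\to y$, where $\alpha_0=U\alpha$. As $U$ is conservative, $\su$ is the full
subcategory on which $\alpha_0$ is invertible. This is $\du\langle L_F\rangle$, and
$\Delta$ becomes $x\mapsto(x,0)$. For the last assertion apply this to $\sigma F$, taking
for $U$ the projection $p$.
\end{proof}

\section{Theorems of the heart}\label{s5}

We begin with the relative statement.

\begin{theo}\label{main}
Let $\cu$ be of type $(a,b)$ and let $F:\cu\to\du$ be an $r$-connective extension. Then
$\td(\cu)=\td(\du)\le a+b$. For every integer $d\ge\td(\du)$, and in particular for
$d=a+b$, the spectrum $\kthe(F)$ is $(r+1-d)$-connective and
\[
\pi_{r+1-d}\kthe(F)\cong\pi_{r+1-d}\tr_{\du}(L_F).
\]
Thus $\kthe_n(\cu)\to\kthe_n(\du)$ is bijective for $n\le r-d$ and surjective for
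$n=r+1-d$.
\end{theo}
\begin{proof}
Lemma \ref{inherit} and Proposition \ref{tracebound} give $\td(\du)\le\td(\cu)\le a+b$.
For a $0$-connective $M\in\End(\cu)$ there is a fiber sequence
\[
\tr(MI_F)\to\tr(M)\to\tr(MGF)\simeq\tr_{\du}(FMG).
\]
It shows that $\td(\cu)\le\max(\td(\cu)-1,\td(\du))$. Since $\td(\cu)<\infty$, we get
$\td(\cu)=\td(\du)$.

Fix $a$, $b$, $d$, and consider all extensions whose source has type $(a,b)$ and trace
dimension $\le d$. With $F$, this class contains the extensions $\sigma F$ and $F'$ of
Proposition \ref{susp}. We prove by decreasing induction on $r$ that every $r$-connective
$F$ in the class satisfies
\begin{equation}\label{claim}
\pi_n\kthe(F)\cong\pi_n\tr(L_F)\quad\text{for all }n\le r+1-d.
\end{equation}
This suffices, because $\tr(L_F)$ is $(r+1-d)$-connective.

Suppose that $\kthe(F')$ is $(r+2-d)$-connective. Then Proposition \ref{susp} gives
\[
\pi_n\kthe(F)\cong\pi_{n+1}\kthe(\sigma F),\qquad
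\pi_n\tr(L_F)\cong\pi_{n+1}\tr(L_{\sigma F})
\]
for $n\le r+1-d$. In this case \eqref{claim} for $(F,r)$ follows from \eqref{claim} for
$(\sigma F,r+1)$.

To start the induction, let $r\ge2e+|d|$, where $e=2a+b+1$. By Corollary \ref{rough}(1)
the spectrum $\kthe(F')$ is $(2r+1-e)$-connective, and $2r+1-e\ge r+2-d$. So the reduction
applies to $F$, and for the same reason to $\sigma F$. It remains to treat
$(\sigma\sigma F,r+2)$. By Lemma \ref{split} we have $\sigma\sigma F=F_N$ for an
$(r+2)$-connective $N\in\End(\du)$, and $L_{F_N}=\Sigma N$. Corollary \ref{rough}(2) gives
the isomorphism for $n\le2(r+2-e)$. This includes all $n\le r+3-d$.

Now let $r\ge1$ be arbitrary, and assume \eqref{claim} for all larger values. Since
$2r>r$, the spectrum $\kthe(F')$ is $(2r+1-d)$-connective, hence $(r+2-d)$-connective. The
claim for $(\sigma F,r+1)$ holds by induction, so the reduction proves it for $(F,r)$.
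\end{proof}

The range cannot be improved for any target.

\begin{coro}\label{optimal}
Let $\du$ be of type $(a,b)$, and let $r\ge1$ and $d$ be integers. Then $\td(\du)\le d$ if
and only if every $r$-connective extension $\cu\to\du$ induces isomorphisms on $\kthe_n$
for all $n\le r-d$.
\end{coro}
\begin{proof}
One direction is Theorem \ref{main}. If $d'=\td(\du)>d$, choose a $0$-connective $M$ with
$\pi_{-d'}\tr(M)\ne0$, and put $N=\Sigma^rM$. The extension $F_N$ has the section $V_N$. So
its kernel on $\kthe_{r+1-d'}$ is $\pi_{r+1-d'}\kthe(F_N)\cong\pi_{-d'}\tr(M)\neq0$, and
$r+1-d'\le r-d$.
\end{proof}

Now we define the classical truncation. The $0$-connective functors form a presentable
subcategory of $\End(\cu)$. It contains the identity and is closed under colimits,
extensions and composition. So it is the connective part of a t-structure compatible with
the monoidal structure, and $\pi_0(\id_{\cu})$ is a continuous monad (see 1.4.4.11 and
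2.2.1.10 of \cite{ha}).

\begin{defi}
The \emph{classical truncation} $\cu_{cl}$ is the category of $\pi_0(\id_{\cu})$-modules
in $\cu$.
\end{defi}

If $b=0$, the heart $\hrt$ of the t-structure is a Grothendieck abelian category. Its
inclusion extends to a t-exact continuous \emph{realization functor} $D(\hrt)\to\cu$ (see
Appendix C.5.4 of \cite{sag}). A left adjoint of the realization functor will be called a
\emph{weight complex functor}.

\begin{theo}[The theorem of the heart]\label{heart}
Let $\cu$ be of type $(a,b)$.

1. The map $\kthe_n(\cu)\to\kthe_n(\cu_{cl})$ is bijective for $n\le1-a-b$ and surjective
for $n=2-a-b$.

2. Let $b=0$ and suppose that a weight complex functor exists. Then $D(\hrt)$ is
dualizable, and $\kthe_n(\cu)\to\kthe_n(D(\hrt))$ is bijective for $n\le1-a$ and surjective
for $n=2-a$.

3. If $a=b=0$, then a weight complex functor exists.
\end{theo}
\begin{proof}
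1. For the free module functor $F$ we have $I_F=\tau_{\ge1}(\id_{\cu})$, which is
$1$-connective. Apply Theorem \ref{main}.

2. Let $G$ be the realization functor and $F$ its left adjoint. The functor $G$ is
conservative, and we have to show that $I_F$ is $1$-connective. Let $c\in\cu_{\ge0}$. Then
$Fc$ is connective, and $\pi_0c\cong\pi_0Fc$ by adjunction. It remains to see that the
cokernel $Q$ of $\pi_1c\to\pi_1Fc$ vanishes.

Let $y$ be the pushout of $\tau_{\le1}Fc$ along $\Sigma\pi_1Fc\to\Sigma Q$, and let
$f:Fc\to y$ be the canonical map. Its adjoint $c\to Gy$ is zero on $\pi_1$, so it factors
through a map $s:\pi_0c\to Gy$. On objects of the heart $G$ is bijective on $\Hom$ and
$\Ext^1$ and injective on $\Ext^2$ (Remark 3.1.17 of \cite{bbd}). The four lemma, applied
to the triangle $\Sigma Q\to y\to\pi_0y$, shows that $s$ comes from a map
$\pi_0Fc\to y$. By adjunction $f$ factors through $\pi_0Fc$. But $\pi_1(f)$ is an
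epimorphism onto $Q$. Hence $Q=0$.

3. Products in $\cu$ are t-exact. So they are exact in $\hrt$ and t-exact in $D(\hrt)$.
Comparing homotopy objects and using (i), we see that $G$ preserves products. Therefore it
has a left adjoint.
\end{proof}

\begin{rema}
1. In Example \ref{weighted} the monad $\pi_0(\id)$ is the bimodule $\pi_0\map(-,-)$. Both
$\cu_{cl}$ and $D(\hrt)$ are then $\Ind(Com^b(\hw))$, and Theorem \ref{heart} recovers the
theorem of \cite{sos} in the range $n\le1$.

2. The categories of type $(0,0)$ are the stabilizations of the dualizable additive
categories of \cite{lls}. For them the range can also be obtained from the description by
almost modules given there, together with Theorem \ref{classical}(1).
Proposition \ref{tracebound} and section \ref{s4} are needed when $a+b>0$.

3. Condition (i) cannot be omitted. If $\cu_{\ge0}$ is $\cu$ or $0$, then (ii) and (iii)
hold, and the functor $\cu\to0$ has $r$-connective $I_F$ for every $r$.
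\end{rema}

\section{Negative K-theory of stacks and sheaves}\label{s6}

For derived stacks with affine diagonal and nice stabilizers, a comparison with the
classical truncation is known in a range given by the Nisnevich cohomological dimension
(\cite{bkrs}; see also section 2 of \cite{khan}). Wider classes of stacks are treated by
$c$-structures in \cite{ls}. Theorem \ref{main} gives a range that depends only on
quasi-coherent cohomology.

\begin{coro}\label{stacks}
Let $\mathcal X$ be a quasi-compact derived algebraic stack with affine diagonal such that
$\QCoh(\mathcal X)$ is generated by perfect complexes. Let $c\ge0$, and assume that
$H^i(\mathcal X,\mathcal F)=0$ for all $i>c$ and all discrete quasi-coherent $\mathcal F$.
Then
\[
\kthe_n(\Perf(\mathcal X))\to\kthe_n(\Perf(\mathcal X_{cl}))
\]
is bijective for $n\le1-c$ and surjective for $n=2-c$.
\end{coro}
\begin{proof}
The standard t-structure on $\cu=\QCoh(\mathcal X)$ is left and right complete and
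satisfies (iii) with $b=0$. By the assumption on cohomology, the functor
$\Gamma=\Gamma(\mathcal X,-)$ is continuous and sends $\cu_{\ge0}$ to $(-c)$-connective
spectra. So perfect complexes are compact and $\cu=\Ind(\Perf(\mathcal X))$. The same holds
for $\mathcal X_{cl}$, which is affine over $\mathcal X$.

We check (ii) with $a=c$. Choose a smooth cover $p:U\to\mathcal X$ by an affine scheme.
The map $p$ is affine, so $\mathcal E=p_*\mathcal O_U$ is connective. Write
$\mathcal E=\colim V_\alpha$ as a filtered colimit of perfect complexes. Then
$\yh(\mathcal E)$ is the ind-object $(V_\alpha)$. For connective $\mathcal F_i$ we have
\[
\Gamma\Big(U,p^*\prod_i\mathcal F_i\Big)
\simeq\Gamma\Big(\mathcal E\otimes\prod_i\mathcal F_i\Big)
\simeq\colim_\alpha\prod_i\Gamma(V_\alpha\otimes\mathcal F_i).
\]
The last term depends only on the ind-object $(V_\alpha)$ of $\cu^\kappa$. By \eqref{yhat},
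whose proof did not use (ii), we may replace the $V_\alpha$ there by connective objects.
So the spectrum is $(-c)$-connective, and $\prod\mathcal F_i\in\cu_{\ge-c}$.

For the restriction $F$ to $\mathcal X_{cl}$ we have
$I_F=\tau_{\ge1}\mathcal O_{\mathcal X}\otimes-$. Theorem \ref{main} applies with $r=1$.
\end{proof}

Sheaves on products of spheres show that both summands of $a+b$ are needed.

\begin{pr}\label{sharp}
For all $a,b\ge0$ and $r\ge1$ there is an $r$-connective extension $\cu\to\du$ of
categories of type $(a,b)$ that is not injective on $\kthe_{r+1-a-b}$.
\end{pr}
\begin{proof}
Let $Y=S^a\times S^b$, $R=\q\oplus\Sigma^r\q$ and $\cu=\Shv(Y;\Mod(R))$. Declare a sheaf
$\mathcal F$ connective if $\Gamma(\{s\}\times Z,\mathcal F)$ is connective for all
$s\in S^a$ and all closed $Z\subset S^b$. Sections over a compact set preserve colimits, so
this defines an accessible t-structure.

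Let $\cu^{st}_{\ge0}$ be the class of sheaves with connective stalks. The corresponding
t-structure is non-degenerate and compatible with filtered colimits. Closed subsets of
$S^b$ have cohomological dimension $\le b$, so
$\cu^{st}_{\ge b}\subset\cu_{\ge0}\subset\cu^{st}_{\ge0}$. Hence
$\cu_{\le0}\subset\cu^{st}_{\le b}\subset\cu_{\le b}$, and (i) and (iii) follow. For
connective $\mathcal F_i$ we have
\[
\Gamma\Big(\{s\}\times Z,\prod_i\mathcal F_i\Big)\simeq
\colim_{Z_1,Z_2}\prod_i\Gamma(Z_1\times Z_2,\mathcal F_i),
\]
where $Z_1$ and $Z_2$ run over the closed neighbourhoods of $s$ and $Z$. By proper base
change, $\Gamma(Z_1\times Z_2,\mathcal F_i)$ is the spectrum of sections of a sheaf on
$Z_1\subset S^a$ with connective stalks. It is $(-a)$-connective, which gives (ii).

Let $F$ be the base change to $\du=\Shv(Y;\Mod(\q))$. The functor $I_F$ is the tensor
product over $R$ with $\fib(R\to\q)$. It commutes with sections over compact sets, so it
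is $r$-connective. By Theorem \ref{efim}(2) the map $\kthe(\cu)\to\kthe(\du)$ has
$\Omega^{a+b}\kthe(R)\to\Omega^{a+b}\kthe(\q)$ as a retract. By Theorem \ref{classical}(2)
the kernel of $\kthe_{r+1}(R)\to\kthe_{r+1}(\q)$ is $\q$.
\end{proof}

\begin{rema}
For $b=0$ and $r=1$ the functor in this proof is the weight complex functor. So the range
in Theorem \ref{heart}(2) is sharp for every $a$. In particular, the original range
$n\le0$ holds for $a\le1$ and can fail for $a=2$, and no range is valid for all $a$.
\end{rema}

For $a>0$ we have compared $\cu$ with the derived category of its abelian heart only when
a weight complex functor exists. We leave the following open.

\begin{question}
Let $\cu$ be of type $(a,0)$. Are the groups $\kthe_n(\cu)$ for $n\le1-a$ determined by
$\hrt$ even if the realization functor has no left adjoint?
\end{question}

\end{document}
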